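# Exactly Fair Learning from Finite Samples

Claude

*Autonomous unpublished manuscript*

## Abstract

Chzhen, Denis, Hebiri, Oneto and Pontil proved that a plug-in classifier that sees the sensitive attribute is asymptotically fair and asymptotically optimal for equal opportunity. We show that fairness need not be asymptotic or approximate. We construct learners whose prediction for a new individual satisfies demographic parity, equal opportunity or equalized odds *with equality*, for every distribution and every sample size, without using the sensitive attribute at prediction time. As in conformal prediction, the probability includes the training sample. Conditionally on the sample, the disparity in classification over a VC class is of order $n^{-1/2}$, whatever the VC dimension.

We also determine the cost of exactness. For VC classes we prove an oracle inequality, with a matching minimax lower bound for attribute-blind equal opportunity that holds even with unlimited unlabeled data. For plug-in rules we obtain fast rates under a margin condition. Finally, we characterize the distributions at which exact fairness is compatible with consistency, and give one learner that is consistent at all of them.

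## 1. The problem and previous work

### Setting

Let $(X,S,Y)\sim P$. The label is $Y$, the sensitive attribute $S$ takes finitely many values $0,1,\dots$, and $X$ is everything observed at prediction time. We assume that $X$ takes values in a standard Borel space. In the *aware* setting, $S$ is a coordinate of $X$. In the general, or *blind*, setting, $P$ is arbitrary.

A *rule* $f$ assigns to each $x$ a distribution $f(x,\cdot)$ on an action space $\mathcal A$, and predicts $\hat Y\sim f(X,\cdot)$. Its risk is $R(f)=\mathbb E\,\ell(\hat Y,Y)$, with $\ell\in[0,1]$. In *binary classification*, $\ell$ is the 0–1 loss and we write $f(x)$ for $f(x,1)$.

A *criterion* is a list of $J$ pairs $(G_j,G_j')$ of events determined by $(S,Y)$. The events may overlap. Let $p(P)$ be the smallest of their probabilities. We consider only laws with $p(P)>0$. Put
$$\delta_j=P_{X\mid G_j}-P_{X\mid G'_j}.$$
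A rule is *fair* if $\int f(x,\cdot)\,d\delta_j(x)=0$ for every $j$. The three *standard criteria* compare, for each $s\ne0$:

- $\{S=s\}$ with $\{S=0\}$ (demographic parity);
- $\{S=s,Y=1\}$ with $\{S=0,Y=1\}$ (equal opportunity [9]);
- $\{S=s,Y=y\}$ with $\{S=0,Y=y\}$, for each of finitely many labels $y$ (equalized odds [9]).

Let $R^*$ be the infimum of the risk over fair rules, and $R_0$ its infimum over constant rules. Constant rules are always fair.

**Definition.** A learner maps $n$ i.i.d. observations and internal randomness to a rule $\hat f$. It is **exactly fair** if, for every $P$, the prediction $\hat Y\sim\hat f(X,\cdot)$ at an independent test point satisfies
$$\operatorname{Law}(\hat Y\mid G_j)=\operatorname{Law}(\hat Y\mid G'_j)\qquad(j=1,\dots,J).$$
Equivalently, the mean rule $\mathbb E\hat f$ is fair.

This is the type of guarantee proved in [5]. Averaging over the sample is unavoidable: in the blind setting, equality conditional on the sample forces a trivial learner (Remark 9). We therefore bound the conditional disparity separately.

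### Best previous results

Chzhen et al. [3] treat aware equal opportunity under a continuity assumption on the regression function. They leave three problems for future work: other criteria, consistency in the blind setting, and rates. Later work addresses these with approximate fairness.

- **VC classes.** For aware equalized odds with two groups and VC dimension $d$, Woodworth et al. [13] obtain excess risk $O(\sqrt{d/(np)})$ and disparity $O(1/\sqrt{np})$, where $p=p(P)$. Agarwal et al. [1] cover the blind setting, with both errors of the order of the Rademacher complexity. Cotter et al. [6] use a second sample to improve generalization of the constraints.
- **Post-processing.** Xian and Zhao [14] treat general criteria in the blind setting. Chzhen, Hebiri and Taturyan [4] treat blind regression. Both give approximate fairness from finite samples.
- **Minimax rates.** Zeng, Cheng and Dobriban [15] obtain nonparametric minimax rates for aware demographic parity. Hou and Zhang [10] obtain them, up to logarithms, for one constraint between two groups, aware or blind. They show that the Lagrange multiplier governs the cost of blindness. Their high-probability fairness guarantee requires a tolerance at least of order $n^{-1/2}$.

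Chzhen and Schreuder [5, Theorem 7.2 of the arXiv version] obtain exact demographic parity in aware regression. They rank the test point among calibration points from its own group. This requires $S$ at prediction time, and it equalizes one conditional law per group, whereas equalized odds involves at least two. To my knowledge, no consistent exactly fair learner was known for any standard criterion in the blind setting, or for equalized odds in the aware setting.

## 2. Results

Throughout, $C$ denotes a sufficiently large absolute constant that may change between occurrences. Risk bounds assume $n\ge2$, and hypothesis classes satisfy the usual measurability conditions.

For $\mathcal A=\{0,\dots,M-1\}$ with $M\ge2$, put $k=J(M-1)$ and define the *disparity vector*
$$D(f)=\Big(\int f(x,a)\,d\delta_j(x)\Big)_{j\le J,\ 1\le a<M}\in[-1,1]^k .$$
Both $R$ and $D$ are affine in $f$, and $f$ is fair exactly when $D(f)=0$.

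### From approximate to exact fairness

Let $u_1,\dots,u_k$ be the standard basis of $\mathbb R^k$, and let $u_0=-(1,\dots,1)$.

**Theorem 1.** There is an algorithm that takes rules $g_0,\dots,g_k$, a constant rule $c$, parameters $\rho,p\in(0,1]$ and $n$ observations, and returns a rule $\hat f$. It uses $\operatorname{poly}(n,k)$ arithmetic operations and rule evaluations, and has the following properties.

(a) For all inputs, all $n$ and all $P$, we have $\mathbb E D(\hat f)=0$.

(b) Suppose that $p(P)\ge p$, that $np\rho^2\ge Ck^9\log n$, and that
$$\|D(g_i)-\rho u_i\|_\infty\le \rho/(64k^2)\qquad(0\le i\le k).$$
Then, with probability at least $1-1/n$, the rule $\hat f$ is a convex combination of $g_0,\dots,g_k$. Moreover, for all $t>0$,
$$\mathbb P\big(\|D(\hat f)\|_\infty>t\big)\le 2k\exp\big(-npt^2/(Ck^6)\big).\tag{1}$$

Part (a) assumes nothing about the $g_i$. They may be trained on independent data by any method, and exactness survives if that training fails.

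### The cost of exactness

For a convex class $\mathcal F$ containing the constant rules, define
$$V_{\mathcal F}(u)=\inf\{R(f):f\in\mathcal F,\ D(f)=u\},\qquad R^*_{\mathcal F}=V_{\mathcal F}(0),$$
with $\inf\emptyset=\infty$. Also define
$$U_{\mathcal F}(\rho)=\min\Big\{R_0,\ \sup_{\|u\|_\infty\le\rho}V_{\mathcal F}(u)\Big\},\qquad
\sigma_{\mathcal F}=\sup\{b\ge0:[-b,b]^k\subseteq D(\mathcal F)\}.$$
The number $\sigma_{\mathcal F}\in[0,1]$ measures how well $\mathcal F$ distinguishes the groups. For $k=1$ and the class of all rules, it is the total variation distance between the two conditional laws. We always have
$$U_{\mathcal F}(\rho)\le R^*_{\mathcal F}+\rho/\sigma_{\mathcal F}.\tag{2}$$
This is trivial for $\rho\ge\sigma_{\mathcal F}$. For $\rho<b<\sigma_{\mathcal F}$, mix a fair rule with weight $\rho/b$ of a rule whose disparity is $(b/\rho)u$, and let $b\uparrow\sigma_{\mathcal F}$.

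**Theorem 2.** Consider binary classification with any criterion. Let $\mathcal H$ contain the constants $0,1$ and have VC dimension at most $d$. Let $\mathcal F=\operatorname{conv}\mathcal H$, fix $p\in(0,1]$, and put
$$\rho=C\sqrt{\frac{d+k^9\log n}{np}} .$$
There is an exactly fair learner such that, whenever $p(P)\ge p$,
$$\mathbb ER(\hat f)\le U_{\mathcal F}(\rho)+2\rho,$$
and (1) holds with $C/n$ added to its right side. In particular:

(i) $\mathbb ER(\hat f)-R^*_{\mathcal F}\le3\rho/\sigma_{\mathcal F}$.

(ii) In the aware setting, suppose that $\mathcal H$ is closed under using a different member of $\mathcal H$ in each group. Then, for each standard criterion, $\mathbb ER(\hat f)-R^*_{\mathcal F}\le6\rho$.

For $d\ge k^9\log n$, part (ii) gives exact equalized odds at the rate that [13] obtained for approximate equalized odds. The next theorem shows that the factor $1/\sigma_{\mathcal F}$ in (i) is necessary.

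**Theorem 3.** Consider blind equal opportunity with two groups. Let $\mathcal H$ shatter $d\ge4$ points, and let $\mathcal F$ be as above. Let $0<p\le1/4$, $0<\sigma\le1/16$ and $np\ge d$, and put $r=\frac1{100}\sqrt{d/(np)}$.

There is a finite family of laws, all with $p(P)=p$, with $\sigma_{\mathcal F}\ge\sigma$, and with the same law of $(X,S)$, that has the following property. Every learner satisfying $|\mathbb ED(\hat f)|\le r/8$ throughout the family satisfies, at some member,
$$\mathbb ER(\hat f)-R^*_{\mathcal F}\ge\tfrac1{20}\min\{1,r/\sigma\}.$$

Suppose the VC dimension $d$ satisfies $\log n\le d\le np$. Then, in the setting of Theorem 3, the minimax excess risk of exactly fair learning over $\{P:p(P)\ge p,\ \sigma_{\mathcal F}\ge\sigma\}$ is, up to absolute constants,
$$\min\Big\{1,\ \frac1\sigma\sqrt{\frac d{np}}\Big\}.$$
Allowing a disparity up to a small multiple of $\sqrt{d/(np)}$ does not improve this rate. Neither does any amount of unlabeled data $(X,S)$, since its law is fixed in the lower bound.

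### Plug-in rules and fast rates

In binary classification, put
$$\eta(x)=P(Y=1\mid X=x),\qquad \pi_G(x)=P(G\mid X=x),$$
$$\phi_j=\frac{\pi_{G_j}}{P(G_j)}-\frac{\pi_{G'_j}}{P(G'_j)},\qquad \psi_\lambda=2\eta-1-\langle\lambda,\phi\rangle .$$
Let $\sigma$ denote $\sigma_{\mathcal F}$ for the class of all rules, and assume $\sigma>0$. Let $\lambda^*$ be a Lagrange multiplier for the fair problem (Lemma 8). Optimal fair rules threshold $\psi_{\lambda^*}$ at zero.

Suppose we have estimates $\hat\eta$ and $\hat\pi_G$ built from independent data. Let $\operatorname{err}(x)$ be their largest absolute error at $x$.

**Theorem 4.** Given these estimates, $p$, and $n$ further observations, there is an exactly fair learner with the following guarantees whenever $p(P)\ge p$. With $\rho=C\sqrt{k^9\log n/(np)}$,
$$\mathbb ER(\hat f)-R^*\le\frac{20\,\mathbb E\operatorname{err}(X)}{p\sigma}+\frac{6\rho}\sigma .$$
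Suppose further that $P(|\psi_{\lambda^*}(X)|\le t)\le C_0t^\gamma$ for all $t>0$, where $\gamma\ge0$. Suppose also that $\mathbb E\operatorname{err}(x)^\nu\le r^\nu$ for almost every $x$, for some $\nu>1+\gamma$ and $r>0$. Then
$$\mathbb ER(\hat f)-R^*\le C'\Big(\frac r{p\sigma}\Big)^{1+\gamma}+\frac{6\rho}\sigma,$$
where $C'$ depends only on $C_0,\gamma,\nu$. The conditional disparity bound of Theorem 2 holds however poor the estimates are.

For $\beta$-Hölder functions on $\mathbb R^d$, under the strong density condition, local polynomial estimators give $r=O(n^{-\beta/(2\beta+d)})$ for every $\nu$ [2, Theorem 3.2]. The first term is then $O(n^{-\beta(1+\gamma)/(2\beta+d)})$. When $2\beta\gamma<d$, this term dominates, and it is the minimax rate of *unconstrained* classification [2]. In the setting of [3], we have $\sigma=1$ and only $\eta$ needs to be estimated.

### When consistency is possible

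Now let $\mathcal A$ be any compact metric space with at least two points, and let $\ell$ be continuous in the action. This includes multiclass classification and bounded regression.

**Theorem 5.** For each criterion there is a sequence of exactly fair learners $\hat f_n$ such that the following hold.

(a) For every $P$, the conditional disparity tends to zero in probability, in total variation, and $\limsup\mathbb ER(\hat f_n)\le R_0$. If $\delta_1,\dots,\delta_J$ are linearly independent, then $\mathbb ER(\hat f_n)\to R^*$.

(b) For a standard criterion in the blind setting, suppose $\delta_1,\dots,\delta_J$ are linearly dependent at $P$. Then *every* exactly fair learner has a constant mean rule at $P$, for every $n$, and so has expected risk at least $R_0$.

(c) For a standard criterion in the aware setting, with binary labels in the case of equalized odds, $\mathbb ER(\hat f_n)\to R^*$ for every $P$.

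Thus, for the standard criteria, one learner is asymptotically optimal among exactly fair learners at every distribution. Part (c) strengthens the consistency theorem of [3] to exact fairness and removes its regularity assumptions.

Part (b) has a surprising consequence. If $X$ is independent of $S$, every rule satisfies demographic parity, yet an exactly fair learner cannot beat a constant. Exactness requires features that carry some information about the groups.

## 3. Proof of Theorem 1

We want weights in the kernel of the unknown matrix with columns $D(g_i)$. The signed maximal minors of this matrix are such weights. They are multilinear in the rows, so independent unbiased estimates of the rows give unbiased estimates of the minors.

These estimates can be large or negative, and clipping or normalizing them introduces bias. We control them instead by two stopping rules. The first multiplies all expected minors by one common scalar, which preserves the kernel. The second normalizes the weights by stopping a random walk whose disparity is a martingale.

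Determinants also produce exact unbiasedness in volume sampling [7] and in combinatorial Bernoulli factories [11]. Bernoulli factories have been used to turn approximate guarantees into exact ones [8, 12]. Those factories may use an unbounded number of samples and assume that the unknown parameter lies in a given set. Here the sample size is fixed, and exactness must hold with no such assumption.

### 3.1 A determinant lemma

Let $e_0,\dots,e_k$ be the standard basis of $\mathbb R^{k+1}$. Put $\alpha_j=e_j-e_0$ and $\tau=1/(8k)$. For row vectors $v_1,\dots,v_k\in\mathbb R^{k+1}$, define $q(v_1,\dots,v_k)\in\mathbb R^{k+1}$ by
$$q_i(v_1,\dots,v_k)=\det(e_i;v_1;\dots;v_k).$$
The vector $q$ is multilinear in its arguments and orthogonal to each of them.

**Lemma 6.** If $w_j\in[0,1]$ and $\|v_j-w_j\alpha_j\|_1\le\tau$ for all $j$, then for all $i$,
$$\Big|q_i(v_1,\dots,v_k)-\prod_jw_j\Big|\le\tfrac14 .$$

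*Proof.* We have $q(\alpha_1,\dots,\alpha_k)=(1,\dots,1)$. Indeed, $q_0=1$ by triangularity, and orthogonality to $\alpha_j$ gives $q_j=q_0$.

Write $v_j=w_j\alpha_j+y_j$ and expand by multilinearity. A square matrix whose rows have the form $e_l$ or $e_j-e_0$ has determinant $0$ or $\pm1$, by total unimodularity of directed incidence matrices. Expanding each $y_j$ in the basis shows that a term containing $h$ of the vectors $y_j$ has absolute value at most $\tau^h$. The total error is at most $(1+\tau)^k-1\le e^{1/8}-1<1/4$. ∎

### 3.2 The algorithm

Let $A$ be the unknown $k\times(k+1)$ matrix with entries $A_{ji}=D_j(g_i)/\rho$, and let $A_j$ be its $j$th row. Set
$$m=\lceil2^{13}k^5/\rho^2\rceil,\qquad B=\lfloor np/(96km)\rfloor,\qquad L=12B.$$
If $B=0$, return $c$.

**Step 0: sample the rows.** Each coordinate $j$ of $D$ corresponds to an action $a$ and a pair of events $(G,G')$. Split the sample into $2k$ disjoint blocks of size $\lfloor n/(2k)\rfloor$, two for each coordinate. From the first block keep the first $Lm$ observations in $G$. From the second keep the first $Lm$ observations in $G'$. If any block has too few, return $c$.

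Pair the retained observations. From each pair $(x,x')$ form
$$\xi=\rho^{-1}\big(g_i(x,a)-g_i(x',a)\big)_{i=0}^k\in[-1/\rho,1/\rho]^{k+1}.$$
From now on, condition on the indicators of whether each observation lies in the event assigned to its block. The vectors $\xi$ are then independent, and those for row $j$ are i.i.d. with mean $A_j$.

**Step 1: generate increments.** Perform $L$ rounds, each using $m$ fresh vectors $\xi_1,\dots,\xi_m$ for each row. For row $j$, let $T_j$ be the first $t\le m$ at which
$$\Big\|\sum_{l\le t}(\xi_l-\alpha_j)\Big\|_1>\tau m/2,$$
and let $T_j=m$ if there is no such $t$. Put
$$v_j=\frac1m\sum_{l\le T_j}\xi_l,\qquad w_j=\frac{T_j}m .$$
Each summand $\xi_l-\alpha_j$ has $\ell_1$ norm at most $4k/\rho\le\tau m/2$. Hence $\|v_j-w_j\alpha_j\|_1\le\tau$ for every possible sample. By Lemma 6, the vector $q=q(v_1,\dots,v_k)$ satisfies $|q_i|\le5/4$.

The round outputs $\zeta=\operatorname{sign}(q_i)e_i$ with probability $|q_i|/(2(k+1))$ for each $i$, and $\zeta=0$ otherwise. These probabilities are valid by the bound on $q_i$.

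**Step 2: stop the walk.** Let $Z_t=\zeta_1+\dots+\zeta_t$, with $Z_0=0$. For $z\in\mathbb Z^{k+1}$, with positive and negative parts $z^+$ and $z^-$, define
$$\operatorname{cost}(z)=\sum_i\big(z_i^++(M-1)z_i^-\big).$$
Let $T$ be the first $t\ge0$ such that either $t=L$ or some neighbor $Z_t\pm e_i$ has cost greater than $B$. Then $z=Z_T$ always has cost at most $B$.

**Step 3: output.** Define the reflected rules
$$\check g_i(x,a)=\frac{1-g_i(x,a)}{M-1}.$$
These are valid rules. Since each $\delta_j$ has total mass zero, $D(\check g_i)=-D(g_i)/(M-1)$. Return the mixture
$$\hat f=\frac1B\sum_i\big(z_i^+g_i+(M-1)z_i^-\check g_i\big)+\Big(1-\frac{\operatorname{cost}(z)}B\Big)c .$$
Its disparity is
$$D(\hat f)=\frac\rho B\,AZ_T.\tag{3}$$
The running time is polynomial in $n$ and $k$.

### 3.3 Exactness

The event $\{T_j\ge l\}$ depends only on $\xi_1,\dots,\xi_{l-1}$. This gives Wald's identity $\mathbb Ev_j=(\mathbb Ew_j)A_j$. By independence of the rows and multilinearity,
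$$\mathbb E\zeta=\frac{\prod_j\mathbb Ew_j}{2(k+1)}\;q(A_1,\dots,A_k).\tag{4}$$
This vector is orthogonal to every row of $A$. The rounds are i.i.d., so $AZ_t$ is a martingale started at zero. Since $T$ is a bounded stopping time, (3) gives $\mathbb ED(\hat f)=0$.

When the algorithm returns $c$ before Step 1, the disparity is also zero. Removing the conditioning proves (a).

### 3.4 Accuracy

Assume the hypotheses of (b). With the constant in those hypotheses large enough, $B$ is at least an absolute constant times $np\rho^2/k^6$, and exceeds any prescribed multiple of $k^3\log n$.

Each block contains in expectation at least $np/(4k)\ge2Lm$ observations from its event. By Chernoff's bound, Step 0 fails with probability at most $2k e^{-np/(32k)}\le1/(2n)$. Suppose it succeeds.

**The rows are rarely stopped early.** The hypothesis on the $g_i$ gives
$$\|A_j-\alpha_j\|_1\le\frac{k+1}{64k^2}\le\frac\tau4 .$$
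If $T_j<m$, then the martingale $N_t=\sum_{l\le t}(\xi_l-A_j)$ satisfies $\|N_t\|_1>\tau m/4$ for some $t\le m$. Also $\mathbb E\|N_m\|_1^2\le(k+1)^2m/\rho^2$. Doob's maximal inequality yields
$$\mathbb P(T_j<m)\le\frac{4k^2m/\rho^2}{(\tau m/4)^2}=\frac{2^{12}k^4}{\rho^2m}\le\frac1{2k}.$$
Consequently $\prod_j\mathbb Ew_j\ge(1-\frac1{2k})^k\ge1/2$.

**The walk has positive drift in each coordinate.** Lemma 6, with all $w_j=1$, gives $q_i(A_1,\dots,A_k)\ge3/4$. By (4), every coordinate of $\mathbb E\zeta$ is at least $1/(6(k+1))$. Hoeffding's inequality and a union bound show that
$$Z_{t,i}\ge\frac t{12(k+1)}\qquad\text{for all $i$ and all integers }t\in\Big[\frac B{2k},L\Big],\tag{5}$$
except with probability at most $(k+1)L\exp(-B/(2304k^3))\le1/(2n)$.

**The weights sum to exactly one.** One step changes the cost by at most $M-1\le k$. If $T<L$, then $k(T+1)>B$. Thus $T\ge B/(2k)$ in all cases. On the event (5), every coordinate of $Z_T$ is therefore a positive integer.

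If $T<L$, each neighbor of $Z_T$ has cost at most $\operatorname{cost}(Z_T)+1$. The stopping condition then forces $\operatorname{cost}(Z_T)\ge B$. If $T=L$, then (5) gives $\operatorname{cost}(Z_T)\ge L/12=B$. In both cases the cost equals $B$. So $\hat f$ puts no weight on $c$ or on the reflected rules.

**Concentration.** Each coordinate of the martingale $\rho AZ_{t\wedge T}$ has increments bounded by $2\rho$. By (3) and Azuma's inequality,
$$\mathbb P(|D_j(\hat f)|>t)\le2\exp\Big(-\frac{t^2B^2}{8\rho^2L}\Big)=2\exp\Big(-\frac{t^2B}{96\rho^2}\Big).$$
If Step 0 fails, the disparity is zero. A union bound over $j$ proves (1). ∎

## 4. Proof of Theorem 2

We first treat finite classes, with any finite number of actions.

**Proposition 7.** Let $\mathcal H$ be a finite set of rules containing each constant action, and let $\mathcal F=\operatorname{conv}\mathcal H$. Suppose that $\rho,p\in(0,1]$ and
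$$np\rho^2\ge C(k^4\log|\mathcal H|+k^9\log n).$$
There is an exactly fair learner such that, whenever $p(P)\ge p$,
$$\mathbb ER(\hat f)\le U_{\mathcal F}(\rho)+\rho,\qquad \mathbb P\big(\|D(\hat f)\|_\infty>2\rho\big)\le4/n,$$
and (1) holds with $1/n$ added to its right side.

*Proof.* Put $\varepsilon=\rho/(128k^2)$. Compute empirical versions $\hat R,\hat D$ on half of the sample, setting empty averages to zero. Apply Chernoff's bound to the event counts and Hoeffding's inequality to each member of $\mathcal H$. By convexity, with probability at least $1-1/n$,
$$|\hat R(f)-R(f)|\le\varepsilon,\qquad\|\hat D(f)-D(f)\|_\infty\le\varepsilon\qquad\text{for all }f\in\mathcal F.\tag{6}$$

For $i=0,\dots,k$, solve the linear program
$$g_i\in\arg\min\{\hat R(f):f\in\mathcal F,\ \|\hat D(f)-\rho u_i\|_\infty\le\varepsilon\}.$$
Let $\hat V$ be the largest optimal value, with $\hat V=\infty$ if a program is infeasible. Let $c$ minimize $\hat R$ over constant rules. If $\hat V>\hat R(c)$, return $c$. Otherwise apply Theorem 1 to the other half of the sample. Conditioning on the first half shows that this learner is exactly fair.

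On the event (6),
$$\min\{\hat V,\hat R(c)\}\le U_{\mathcal F}(\rho)+\varepsilon,$$
and the $g_i$, if used, satisfy the hypothesis of Theorem 1(b). So, with probability at least $1-4/n$, the output has risk at most $U_{\mathcal F}(\rho)+2\varepsilon$ and disparity at most $2\rho$. Since $2\varepsilon+4/n\le\rho$, the risk bound follows. The tail bound follows from (1) on the event (6). ∎

### The oracle inequality

If $\rho>1$, return a constant. Otherwise compute $\hat R,\hat D$ on half of the sample. The standard VC inequality bounds the uniform deviation on $N$ observations by $C\sqrt{(d+\log(1/\delta))/N}$, with probability at least $1-\delta$. Together with Chernoff's bound, it shows that (6) holds with $\varepsilon=\rho/4$ with probability at least $1-1/n$.

For each $v\in\{-1,1\}^k$, let $h_v$ minimize $\hat R$ over $\mathcal F$ subject to $\|\hat D(h_v)-\rho v\|_\infty\le\rho/4$. Take $h_v=0$ if this is infeasible. Let $\mathcal F'$ be the convex hull of these rules and the constants.

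Suppose that (6) holds and that $V_{\mathcal F}$ is finite on $[-\rho,\rho]^k$. Then
$$R(h_v)\le V_{\mathcal F}(\rho v)+\rho/2,\qquad v_jD_j(h_v)\ge\rho/2\quad\text{for all }j.$$
For any $\lambda\in\mathbb R^k$, choosing $v$ with the signs of $\lambda$ gives $\langle\lambda,D(h_v)\rangle\ge\rho\|\lambda\|_1/2$. By separation, the convex hull of the $D(h_v)$ contains $[-\rho/2,\rho/2]^k$. Therefore
$$U_{\mathcal F'}(\rho/2)\le U_{\mathcal F}(\rho)+\rho/2 .$$
This also holds if $V_{\mathcal F}$ is infinite somewhere on the cube, since then $U_{\mathcal F}(\rho)=R_0$.

Apply Proposition 7 to $\mathcal F'$, with radius $\rho/2$, on the second half of the sample. Its hypothesis holds because $\mathcal F'$ has at most $2^k+2$ generators. The expected risk is at most $U_{\mathcal F}(\rho)+\rho+1/n\le U_{\mathcal F}(\rho)+2\rho$. Exactness and the tail bound carry over. Part (i) follows from (2).

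### The aware setting

Under the hypothesis of (ii), $\mathcal F$ is also closed under using a different member in each group. It suffices to show that $U_{\mathcal F}(\rho)\le R^*_{\mathcal F}+4\rho$.

For demographic parity and equal opportunity, predict $1$ with probability $1/2$ in group $0$, and with an arbitrary fixed probability in each other group. This shows that $\sigma_{\mathcal F}\ge1/2$, and (2) applies.

For equalized odds, let $f\in\mathcal F$ be fair, with common false and true positive rates $(t_0,t_1)$. The constant rule $t_0$ has risk $R(f)+P(Y=1)(t_1-t_0)$. So if $t_1-t_0\le4\rho$, then $R_0\le R(f)+4\rho$.

Suppose instead that $t_1-t_0>4\rho$. By mixing $f$ with constants, each group can separately attain any pair of rates in the triangle
$$\{(y_0,y_1):t_0\le y_0\le y_1\le t_1\}.$$
This triangle contains the square $[t_0,t_0+2\rho]\times[t_1-2\rho,t_1]$. Place group $0$ at the center of the square. Placing the other groups within the square realizes any disparity $u$ with $\|u\|_\infty\le\rho$. No error rate increases by more than $2\rho$, so $V_{\mathcal F}(u)\le R(f)+2\rho$. Taking the infimum over $f$ finishes the proof. ∎

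## 5. Proof of Theorem 3

We use Assouad's hypercube method. Take $d'=4\lfloor d/4\rfloor\ge d/2$ shattered points and arrange them in pairs. On these points, $\mathcal F$ contains every $[0,1]$-valued function. Write $\langle\cdot,\cdot\rangle$ for the inner product under the uniform distribution on them.

Let $\chi=1$ on half of the pairs and $\chi=-1$ on the others. Let $\theta$ range over the $\pm1$-valued functions with opposite signs within each pair. Then $1,\chi,\theta$ are orthonormal. Put $b=\max\{\sigma,r\}\le1/16$.

Under $P_\theta$, let $X$ be uniform, let $S\sim\operatorname{Bernoulli}(2p)$ be independent of $X$, and let
$$P_\theta(Y=1\mid X=x,S)=\tfrac12+\tfrac14\chi(x)+S\big(b\chi(x)+r\theta(x)\big)\in[\tfrac18,\tfrac78].$$
Then $P_\theta(Y=1\mid S)=1/2$, so $p(P_\theta)=p$. For a rule $f$, put $\varphi=2f-1$. Direct calculation gives
$$D(f)=\langle\varphi,b\chi+r\theta\rangle,\qquad R(f)=\tfrac12-\tfrac14\langle\varphi,\chi\rangle-2pD(f).\tag{7}$$
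Taking $\varphi=\pm\chi$ shows that $\sigma_{\mathcal F}\ge b\ge\sigma$. The rule with $\varphi=\frac12(\frac rb\chi-\theta)$ is fair, so
$$R^*_{\mathcal F}\le\tfrac12-\frac r{8b}.$$

Suppose that $\theta$ and $\theta'$ differ on one pair. The Kullback–Leibler divergence between Bernoulli laws with means $y,y'$ is at most $(y-y')^2/(y'(1-y'))$. Hence
$$\operatorname{KL}(P_\theta^n,P_{\theta'}^n)\le n\cdot2p\cdot\frac2{d'}\cdot\frac{64}7(2r)^2\le\frac{293\,npr^2}d<\frac1{32}.$$
By Pinsker's inequality, the total variation distance is at most $1/8$.

Let $\varphi_\theta=2\mathbb E_\theta\hat f-1$. For such neighbors, $|\varphi_\theta(x)-\varphi_{\theta'}(x)|\le1/4$ for every $x$. For each $x$, match each $\theta$ with its flip on the pair containing $x$. This gives
$$\big|\operatorname{avg}_\theta\langle\varphi_\theta,\theta\rangle\big|\le1/8.$$
By (7) and the disparity assumption,
$$b\operatorname{avg}_\theta\langle\varphi_\theta,\chi\rangle\le r/8+r/8=r/4.$$
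The average risk is therefore at least $\frac12-\frac r{16b}-\frac r{16}$. So the average excess risk is at least
$$\frac r{16b}-\frac r{16}\ge\frac r{20b}=\frac1{20}\min\{1,r/\sigma\}.\qquad∎$$

## 6. Proof of Theorem 4

Define the Lagrangian
$$\mathcal L(f,\lambda)=R(f)+\langle\lambda,D(f)\rangle=P(Y=1)-\int f\psi_\lambda\,dP_X .$$

**Lemma 8.** If $\mathcal F$ is convex and $\sigma_{\mathcal F}>0$, there is $\lambda$ with $\inf_{f\in\mathcal F}\mathcal L(f,\lambda)=R^*_{\mathcal F}$. Every such multiplier satisfies $\|\lambda\|_1\le1/\sigma_{\mathcal F}$.

*Proof.* The required identity says that $V_{\mathcal F}(u)\ge V_{\mathcal F}(0)-\langle\lambda,u\rangle$ for all $u$. The convex function $V_{\mathcal F}$ is finite near zero, so it has a subgradient $-\lambda$ there. For $b<\sigma_{\mathcal F}$, taking $u=-b\operatorname{sign}(\lambda)$ gives $b\|\lambda\|_1\le1$. ∎

Condition on the estimates. Apply Theorem 2 to
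$$\mathcal H=\big\{\mathbf 1\{\psi>0\}:\psi\in\operatorname{span}(1,\hat\eta,(\hat\pi_G)_G)\big\},$$
which has VC dimension at most $2k+2$. This gives exactness and the conditional disparity bound. It remains to bound $\sigma_{\mathcal F}$ and $R^*_{\mathcal F}-R^*$.

For the analysis, define $\hat\phi$ and $\hat\psi_\lambda$ by substituting the estimated functions while keeping the true constants $P(G)$. They lie in the span above. Put
$$\epsilon(x)=\frac{10\operatorname{err}(x)}{p\sigma},$$
and suppose for now that $\int\epsilon\,dP_X\le1$.

**The class distinguishes the groups.** Let $\|\lambda\|_1=1$ and $h=\mathbf 1\{\langle\lambda,\hat\phi\rangle>0\}$. Where $h$ differs from $\mathbf 1\{\langle\lambda,\phi\rangle>0\}$, we have $|\langle\lambda,\phi\rangle|\le2\operatorname{err}/p$. Thus
$$\langle\lambda,D(h)\rangle\ge\int\langle\lambda,\phi\rangle_+\,dP_X-\frac2p\int\operatorname{err}\,dP_X\ge\sigma-\frac\sigma5 .$$
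By separation, $\sigma_{\mathcal F}\ge\sigma/2$.

**Approximation.** Let $\lambda$ be a multiplier for $\mathcal F$. We evaluate the plug-in rule at the midpoint $\lambda'=(\lambda+\lambda^*)/2$. This allows us to use the margin condition at $\lambda^*$ alone.

By Lemma 8, $\|\lambda'\|_1\le3/(2\sigma)$. Therefore
$$|\hat\psi_{\lambda'}-\psi_{\lambda'}|\le\Big(2+\frac3{p\sigma}\Big)\operatorname{err}\le\frac\epsilon2 .$$
Let $h=\mathbf 1\{\hat\psi_{\lambda'}>0\}\in\mathcal H$. Let $f^*$ be an optimal fair rule, which exists by weak-$*$ compactness. It minimizes $\mathcal L(\cdot,\lambda^*)$. So, almost everywhere, $f^*=1$ where $\psi_{\lambda^*}>0$ and $f^*=0$ where $\psi_{\lambda^*}<0$. Since $D(f^*)=0$,
$$R^*_{\mathcal F}-R^*\le\mathcal L(h,\lambda)-\mathcal L(f^*,\lambda)=\int(f^*-h)\psi_\lambda\,dP_X .$$

Consider a point where the integrand is positive. If $\psi_\lambda>0$, then $h=0$ and $f^*>0$. Hence $\hat\psi_{\lambda'}\le0$ and $\psi_{\lambda^*}\ge0$, so
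$$|\psi_\lambda|+|\psi_{\lambda^*}|=2\psi_{\lambda'}\le\epsilon .$$
If $\psi_\lambda<0$, the symmetric argument gives the same bound on $|\psi_\lambda|+|\psi_{\lambda^*}|$. The integrand is therefore at most $\epsilon\mathbf 1\{|\psi_{\lambda^*}|\le\epsilon\}$.

**Conclusion.** Use Theorem 2(i) and average over the estimates:
$$\mathbb ER(\hat f)-R^*\le\mathbb E\big[\epsilon(X)\mathbf 1\{|\psi_{\lambda^*}(X)|\le\epsilon(X)\}\big]+\mathbb P\Big(\int\epsilon\,dP_X>1\Big)+\frac{6\rho}\sigma .$$
Each of the first two terms is at most $\mathbb E\epsilon(X)$. This proves the first bound.

For the second bound, put $b=10r/(p\sigma)$. For almost every $x$ and all $t>0$,
$$\mathbb E[\epsilon(x)\mathbf 1\{\epsilon(x)\ge t\}]\le\min\{b,\ b^\nu t^{1-\nu}\}.$$
Split the space into $\{|\psi_{\lambda^*}|\le b\}$ and the sets $\{2^ib<|\psi_{\lambda^*}|\le2^{i+1}b\}$ for $i\ge0$. The first term is at most
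$$C_0b^{1+\gamma}\Big(1+2^\gamma\sum_{i\ge0}2^{i(1+\gamma-\nu)}\Big),$$
and the series converges. By the inequalities of Markov and Jensen, the second term is at most $\min\{1,b^\nu\}\le b^{1+\gamma}$. ∎

## 7. Proof of Theorem 5

### Part (a)

Choose nested finite partitions $\Pi_t$ that generate the Borel sets of the feature space. Choose nested finite sets $\mathcal A_t\subseteq\mathcal A$ with dense union and sizes $M_t\ge2$.

Let $\mathcal F_{s,t}$ be the class of rules that use actions in $\mathcal A_s$ and are constant on the cells of $\Pi_t$. It is the convex hull of finitely many deterministic rules. Put
$$\mathcal F_t=\mathcal F_{t,t},\qquad \rho_t=\frac1{tM_t^2},\qquad p_t=\frac1t .$$
Let $t=t(n)$ be the largest $t\le n$ for which Proposition 7 applies to $(\mathcal F_t,\rho_t,p_t)$, and use that learner. If there is no such $t$, return a constant. These learners are exactly fair, and $t(n)\to\infty$.

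Fix $P$. For all large $n$,
$$\mathbb ER(\hat f_n)\le U_{\mathcal F_t}(\rho_t)+\rho_t,\tag{8}$$
where the constants in $U_{\mathcal F_t}$ use actions in $\mathcal A_t$. With probability at least $1-4/n$, the conditional disparity in total variation is at most $2M_t\rho_t\to0$. By continuity of the loss, the best constant risk over $\mathcal A_t$ tends to $R_0$. This proves the assertions that hold for every $P$.

Now suppose that the $\delta_j$ are linearly independent. The subspaces
$$\Big\{\lambda\in\mathbb R^J:\sum_j\lambda_j\delta_j\text{ vanishes on every cell of }\Pi_t\Big\}$$
decrease to $\{0\}$, so they equal $\{0\}$ from some $t_0$ on. Hence there are $\Pi_{t_0}$-measurable functions $h_1,\dots,h_J$ with $\int h_i\,d\delta_j=\mathbf 1\{i=j\}$. Let $\kappa=\sup_x\sum_j|h_j(x)|$.

Label the actions of $\mathcal A_s$ by $0,\dots,M_s-1$. Given a vector $u=(u_{j,a})$, define
$$f(x,a)=\frac1{M_s}+\sum_ju_{j,a}h_j(x)\qquad(a\ge1),$$
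and give action $0$ the remaining mass. If $\|u\|_\infty\le1/(\kappa M_s^2)$, this is a valid rule with disparity $u$. Therefore
$$\sigma_{\mathcal F_{s,t}}\ge\frac1{\kappa M_s^2}\qquad(t\ge t_0).\tag{9}$$
By (2) and (8),
$$\mathbb ER(\hat f_n)\le R^*_{\mathcal F_t}+\kappa/t+\rho_t .$$

It remains to show that $\limsup_tR^*_{\mathcal F_t}\le R^*$. Take any fair rule $f$, and round its output to a nearest point of $\mathcal A_s$. The resulting rule $f_s$ is fair, and $R(f_s)\to R(f)$ by dominated convergence.

Fix $s$, and let $f_{s,t}$ be the conditional expectation of $f_s$ given $\Pi_t$ under $P_X$. By martingale convergence, $f_{s,t}(\cdot,a)\to f_s(\cdot,a)$ in $L^1(P_X)$ for each $a$. Since $P_{X\mid G}\le P_X/p(P)$ for each event $G$ of the criterion,
$$R(f_{s,t})\to R(f_s),\qquad D(f_{s,t})\to0 .$$
By (9), mixing $f_{s,t}$ with a vanishing weight of another member of $\mathcal F_{s,t}$ cancels its disparity. As $\mathcal F_{s,t}\subseteq\mathcal F_t$ for $t\ge s$, we get $\limsup_tR^*_{\mathcal F_t}\le R(f_s)$. Now let $s\to\infty$ and take the infimum over $f$.

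Finally, $\mathbb ER(\hat f_n)=R(\mathbb E\hat f_n)\ge R^*$ by exact fairness. This proves (a).

### Part (b)

Suppose that $\sum_i\lambda_i\delta_i=0$ with $\lambda_j\ne0$. For a standard criterion, $G_j$ is disjoint from all the other events in the list. Let $\mu=P_{X\mid G_j}$ and fix a point $x$.

For $t\in(0,1)$, define $P^t$ as follows: draw from $P$, and if $G_j$ occurs, replace $X$ by $x$ with probability $t$. This adds $t(\operatorname{Dirac}_x-\mu)$ to $\delta_j$ and leaves the other $\delta_i$ unchanged.

Let $f^t$ be the mean rule of an exactly fair learner under $P^t$. Sum its fairness equations with coefficients $\lambda_i$. For every measurable $Q\subseteq\mathcal A$, we obtain
$$\lambda_jt\Big(f^t(x,Q)-\int f^t(\cdot,Q)\,d\mu\Big)=0 .$$
The laws of the sample under $P^t$ and $P$ differ by at most $nt$ in total variation. So $f^t$ converges uniformly, as $t\downarrow0$, to the mean rule $f^0$ under $P$. Dividing by $\lambda_jt$ and passing to the limit gives
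$$f^0(x,Q)=\int f^0(\cdot,Q)\,d\mu .$$
Since $x$ was arbitrary, $f^0$ is constant.

### Part (c)

In the aware setting, conditional laws belonging to different groups are mutually singular. For demographic parity and equal opportunity, the $\delta_j$ are therefore linearly independent, and (a) applies.

For equalized odds with binary labels, only the dependent case remains. Restricting a nontrivial dependence to a suitable group $s$ gives a nontrivial linear relation between $P_{X\mid S=s,Y=0}$ and $P_{X\mid S=s,Y=1}$. Both are probability measures, so they are equal. The output of any fair rule then has the same law for all values of $(S,Y)$, and is independent of $Y$. Thus $R^*=R_0$, and (a) gives
$$R^*\le\liminf\mathbb ER(\hat f_n)\le\limsup\mathbb ER(\hat f_n)\le R^*.\qquad∎$$

**Remark 9 (conditional exactness is impossible).** Consider a standard criterion in the blind setting. Suppose that $\hat f$ itself is almost surely fair under every law. Take any $P$, $j$ and $x$, and define $P^{1/2}$ as in part (b). Since $P\ll P^{1/2}$, a rule trained under $P$ is almost surely fair for both laws. Subtracting the two fairness equations gives $\hat f(x,Q)=\int\hat f(\cdot,Q)\,d\mu$ almost surely. Such a learner cannot beat a constant.

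## 8. Limitations

The rules are randomized, and exactness is an average over the sample used in Theorem 1. The constants and the power $k^9$ are not optimized.

Theorem 1 runs in polynomial time, but Theorem 2 also solves $2^k$ constrained empirical risk minimization problems over $\mathcal F$. Applying the proof of Proposition 7 directly to $\mathcal F$ needs only $k+1$ such problems, at the cost of replacing $d$ by $k^4d$.

The matching lower bound is for two-group equal opportunity with $d\ge\log n$. We do not claim that the dependence on $\sigma$ in Theorem 4 is optimal.
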